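\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of Combot's criterion for\\ meromorphic integrability near a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an algebraic orbit of a meromorphic vector field $X$. Suppose that its normal variational equation is Fuchsian, with virtually diagonal, non-resonant and Diophantine monodromy. Combot proved that $X$ is integrable on a finite covering of a neighbourhood of $\Gamma$ exactly when all its variational equations have virtually Abelian Galois groups. We give a short proof which takes place in a single flow box. Once the return maps along loops of $\Gamma$ are in normal form, the first integrals are monomials and the commuting vector fields are linear. Both implications are proved directly, small divisors included. Combot's resonant variant and his linearisation theorem follow from the same argument.
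\end{abstract}

\section{Integrability}

Let $\bar\Gamma\subset\mathbb{P}^n$, $n\geq 2$, be an irreducible algebraic curve and $X$ a vector field meromorphic near $\bar\Gamma$. We suppose that removing finitely many points from $\bar\Gamma$ leaves an orbit $\Gamma$ of $X$. Thus $\Gamma$ is smooth and connected, and $X$ is holomorphic and non-zero along it.

\begin{defi}[See \cite{Bog}]
The field $X$ is meromorphically $(l,n-l)$ integrable if there are $l$ commuting meromorphic vector fields $Y_1,\dots,Y_l=X$, having $n-l$ common meromorphic first integrals $F_1,\dots,F_{n-l}$, with $Y_1\wedge\dots\wedge Y_l\not\equiv0$ and $dF_1\wedge\dots\wedge dF_{n-l}\not\equiv0$.
\end{defi}

Let $x(t)$ be the solution which describes $\Gamma$, and write a nearby solution as $x(t)+Z$. Differentiate the monomials $Z^\alpha$, $1\leq|\alpha|\leq k$, and drop the terms of degree greater than $k$. The result is a linear system in these monomials, the variational equation $VE_k$. Its coefficients lie in the field $K$ of rational functions on $\bar\Gamma$.

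We may also use as independent variable a coordinate $s=x_n$ which is not constant on $\Gamma$. If $\Gamma$ is given by $x_i=\xi_i(s)$, the orbits of $X$ satisfy a system in the $n-1$ unknowns $q_i=x_i-\xi_i(s)$. Its variational equations along $q=0$ are the normal variational equations $NVE_k$. In particular, $NVE_1$ is the quotient of $VE_1$ by its solution $X$.

\begin{defi}
For a linear system $S$ over $K$, let $\Mon(S)$ be its monodromy group, $\Gal(S)$ its differential Galois group, $\Gal^0(S)$ the identity component, and $\Mon^0(S)=\Mon(S)\cap\Gal^0(S)$. The system is Fuchsian if its solutions have moderate growth at every singular point.
\end{defi}

We use Schlesinger's density theorem: if $S$ is Fuchsian, then $\Gal(S)$ is the Zariski closure of $\Mon(S)$. It comes from the Galois correspondence and the rationality of single-valued functions of moderate growth, see \cite[Chapter 5]{PS}.

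For a diagonal matrix $\Lambda$ with entries $\lambda_j$, we write $\lambda^\alpha=\prod_j\lambda_j^{\alpha_j}$.

\begin{defi}\label{defdio}
Let $D$ be a group of diagonal matrices of size $n-1$. Consider the pairs $(j,\alpha)$ with $1\leq j\leq n-1$, $\alpha\in\mathbb{N}^{n-1}$ and $|\alpha|\geq2$.
\begin{itemize}
\item A pair is resonant if $\lambda^\alpha=\lambda_j$ for all $\Lambda\in D$. The group is non-resonant if no pair is resonant.
\item The group is Diophantine if it has generators $\Lambda_1,\dots,\Lambda_p$ such that
\begin{equation}\label{eqdio}
\sum_{\nu\geq1}2^{-\nu}\ln\omega(2^\nu)<\infty .
\end{equation}
Here $\omega(m)$ is the largest of $1$ and the numbers $\big(\max_i|\lambda_i^\alpha-\lambda_{i,j}|\big)^{-1}$, for $(j,\alpha)$ non-resonant and $|\alpha|\leq m$.
\end{itemize}
\end{defi}

These are the conditions of \cite{Com}; requiring $\omega\geq1$ has no effect on the convergence of \eqref{eqdio}. Our aim is a new proof of the main theorem of that article.

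\begin{thm}[Combot \cite{Com}]\label{thm1}
Suppose that $NVE_1$ is Fuchsian and that $\Mon^0(NVE_1)$ is diagonal, non-resonant and Diophantine. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is meromorphically integrable on a finite covering of a neighbourhood of $\Gamma$.
\item[(ii)] $\Gal^0(VE_k)$ is Abelian for every $k\geq1$.
\end{enumerate}
When they hold, $X$ is $(l,n-l)$ integrable on such a covering with $l=\dim\Gal^0(NVE_1)+1$.
\end{thm}

A few more lines give the two other theorems of \cite{Com}, in which resonances are allowed.

\begin{thm}\label{thm2}
Suppose that $NVE_1$ is Fuchsian, that $\Gal^0(NVE_k)\simeq(\C^*)^{l-1}$ for every $k\geq1$, and that $\Mon^0(NVE_1)$ is Diophantine. Then the conclusions of Theorem \ref{thm1} hold.
\end{thm}

\begin{thm}\label{thm3}
Let $\bar\Gamma$ be a compact Riemann surface, finite over the $s$-sphere. Let $dq/ds=X(s,q)$, $q\in\C^{n-1}$, be a system meromorphic near $\bar\Gamma\times\{0\}$ with $X(s,0)=0$, and let $\Gamma\subset\bar\Gamma$ be the complement of its finitely many singular points. Suppose that $NVE_1$ is Fuchsian and that $\Mon^0(NVE_1)$ is diagonal and Diophantine, and put $l=\dim\Gal^0(NVE_1)+1$. The system is holomorphically conjugate to its linear part near $\Gamma\times\{0\}$ if and only if $\Gal^0(NVE_k)\simeq(\C^*)^{l-1}$ for every $k\geq1$.
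\end{thm}

In the statements of \cite{Com} the torus $(\C^*)^{l-1}$ is written $\C^{l-1}$. Moreover, Theorem 2 there asserts integrability without mentioning (ii), although its proof assumes (ii). The example in Section \ref{secend} shows that this condition cannot be omitted.

Combot first reduces the gauge and the time. He builds a formal general solution along $\Gamma$ by integrating hyperexponential functions order by order, inverts it, and obtains the vector fields from the inverse of a Jacobian matrix of multivalued first integrals. For convergence, he introduces the holonomy group of $\Gamma$ under the name of Ziglin group, shows that it is virtually Abelian, and applies a linearisation theorem of Stolovitch \cite{Sto}. The implication (i)$\Rightarrow$(ii) is quoted from Ayoul and Zung \cite{AZ}, who rely on Morales-Ruiz, Ramis and Sim\'o \cite{MRS}.

We keep Combot's idea of linearising the Ziglin group. The difference is that we record the return time in this group. The problem then concerns germs at one point, and one cocycle identity normalises both the holonomy and the return time. The reductions, the formal solution and the Jacobian construction are no longer needed. We also prove what is required from \cite{AZ} and \cite{Sto}, so that only the density theorem and textbook facts on algebraic groups and sheaves are assumed.

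We proceed as follows.
\begin{itemize}
\item In Section 2, we express (i) and (ii) in terms of the return maps, and prove (i)$\Rightarrow$(ii).
\item In Section 3, we put commuting return maps in normal form.
\item In Section 4, we read off the first integrals and the vector fields, and finish the three proofs.
\end{itemize}

\section{The Ziglin group with time}

\subsection{Definitions}

Fix a generic point $x_0\in\Gamma$. A path $\gamma$ in $\Gamma$ from $x_0$ to $x$ corresponds to a path of complex times. Following the flow of $X$ along the latter gives a germ of biholomorphism $\varphi_\gamma:(\mathbb{P}^n,x_0)\to(\mathbb{P}^n,x)$, as in \cite[Section 3]{AZ}. This germ preserves $X$ and depends only on the homotopy class of $\gamma$.

\begin{defi}
The Ziglin group with time is the group $G$ of the germs $\varphi_\gamma$, for $\gamma\in\pi_1(\Gamma,x_0)$.
\end{defi}

Take flow box coordinates $(z,t)\in\C^{n-1}\times\C$ centred at $x_0$, so that $X=\partial_t$. As each $g\in G$ fixes the origin and preserves $\partial_t$, it has the form
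\begin{equation}\label{eqg}
g(z,t)=\big(h_g(z),\,t+\tau_g(z)\big),\qquad h_g(z)=\Lambda_gz+O(|z|^2),\quad \tau_g(0)=0 .
\end{equation}
The $h_g$ describe the action on the local orbits. They form the holonomy group $H$, which is the Ziglin group of \cite{Com}. Let $G^0\subset G$ and $H^0\subset H$ be the subgroups of finite index defined by $\Lambda_g\in\Gal^0(NVE_1)$.

The next lemma is the classical extension of invariants along a leaf, compare \cite{MM}. Coverings are connected and unramified, with a chosen point above $x_0$.

\begin{lem}\label{lemext}
Let $T$ be a germ at $x_0$ of a meromorphic function or vector field, with $\mathcal{L}_XT=0$. Then $T$ extends meromorphically to a finite covering of a neighbourhood of $\Gamma$ if and only if it is preserved by a subgroup $G'\subset G$ of finite index. Finitely many such germs extend to a common covering.
\end{lem}

\begin{proof}
The germ $T_\gamma=(\varphi_\gamma)_*T$ is annihilated by $\mathcal{L}_X$, so a representative of it is invariant under the flow for small times. Hence $T_\gamma$ is the analytic continuation of $T$ along $\gamma$. If $T$ extends to a finite covering, then $T_\gamma=T$ for the loops whose lift is closed, and these form a subgroup of finite index.

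Conversely, let $U$ be a tubular neighbourhood of $\Gamma$, and $\tilde U\to U$ the finite covering defined by the preimage of $G'$ in $\pi_1(\Gamma)=\pi_1(U)$. The $T_\gamma$ form a section, over the preimage of $\Gamma$, of the sheaf of meromorphic functions or vector fields of $\tilde U$. A section of a sheaf over a closed subset of a manifold extends to a neighbourhood \cite[II.3.3.1]{God}. As the covering is finite, this neighbourhood contains the preimage of a neighbourhood of $\Gamma$. For several germs, we intersect the subgroups and the neighbourhoods.
\end{proof}

\subsection{Galois groups}

For a germ of biholomorphism $g$ fixing $0$, let $J_k(g)$ be the matrix which expresses the monomials $g(Z)^\alpha$, $1\leq|\alpha|\leq k$, truncated at degree $k$, in terms of the $Z^\alpha$. The morphism $J_k$ identifies the group of $k$-jets with an algebraic group of matrices. By the construction of the variational equations, we have up to conjugacy
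$$\Mon(VE_k)=J_k(G),\qquad \Mon(NVE_k)=J_k(H).$$

\begin{lem}\label{lemgal}
If $NVE_1$ is Fuchsian, so are all the $VE_k$ and $NVE_k$, and
$$J_k(G^0)\subset\Gal^0(VE_k),\qquad J_k(H^0)\subset\Gal^0(NVE_k).$$
\end{lem}

\begin{proof}
Make a linear change of $Z$ over $K$ which takes $X$ as last basis vector. The matrix of $VE_1$ then has last column zero, and its upper left block is $NVE_1$. Order the monomials by total degree, then by degree in $Z_1,\dots,Z_{n-1}$. The system $VE_k$ becomes block triangular, with symmetric powers of $NVE_1$ on the diagonal. It is therefore solved from $NVE_1$ by variation of constants, which preserves moderate growth. So $VE_k$ is Fuchsian.

The monodromy matrices, and by density all elements of $\Gal(VE_k)$, are block triangular with the symmetric powers of one matrix $\Lambda\in\Gal(NVE_1)$ on the diagonal. The kernel of the surjection $\Gal(VE_k)\to\Gal(NVE_1)$ is thus unipotent, hence connected. It follows that the preimage of $\Gal^0(NVE_1)$ is connected, and it contains $J_k(G^0)$. The proof for $NVE_k$ is the same, without the variable $Z_n$.
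\end{proof}

\subsection{The necessary condition}

We now prove the Fuchsian case of the theorem of Ayoul and Zung. The argument, by formal infinitesimal symmetries, is in the spirit of \cite{MRS} and of Casale \cite{Cas}.

\begin{prop}\label{propnec}
If $NVE_1$ is Fuchsian, then (i) implies (ii).
\end{prop}

\begin{proof}
By Lemma \ref{lemext}, a subgroup $G'\subset G$ of finite index preserves the germs of the $Y_i$ and $F_j$. By Lemma \ref{lemgal} and density, the Zariski closure $A_k$ of $J_k(G')$ has finite index in $\Gal(VE_k)$. We must show that its Lie algebra is Abelian. The truncations $A_{k+1}\to A_k$ are onto, since their images are closed and dense. Hence every element of $\mathrm{Lie}(A_k)$ is the $k$-jet of a formal vector field $V$ whose $N$-jet lies in $\mathrm{Lie}(A_N)$ for all $N$.

Clear the denominators in the identities $F_j\circ g=F_j$ and $Y_i\circ g=Dg\cdot Y_i$. Each Taylor coefficient gives a polynomial equation on a finite jet of $g$. These equations hold on $G'$, so they hold for $g=\exp(\sigma V)$, $\sigma\in\C$. Differentiating at $\sigma=0$ gives $VF_j=0$ and $[Y_i,V]=0$.

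Over the fraction field of $\C[[z,t]]$, the $Y_i$ are a basis of the common kernel of the $dF_j$. So $V=\sum a_iY_i$, and $[Y_j,V]=0$ means that $Y_ja_i=0$ for all $i,j$. Any two fields of this form commute.
\end{proof}

Allowing ramified coverings in (i) would change nothing. View the $Y_i$ as functions on the cotangent bundle. The symmetric functions of the branches of each $F_j$ or $Y_i$ are then single-valued, so they are preserved by $G$ and annihilated by $V$. A derivation which annihilates the coefficients of a monic polynomial annihilates its roots, and the last paragraph of the proof applies in an algebraic closure.

\section{Normal form}

In this section, $D$ is a Diophantine group of diagonal matrices, $\Lambda_1,\dots,\Lambda_p$ are the generators of Definition \ref{defdio}, and $C\geq1$ is a bound for the moduli of their entries.

\subsection{The cocycle equation}

Commutativity lets us choose the generator with the best divisor, a device used by Moser \cite{Mos}.

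\begin{lem}\label{lemcoc}
Let $g\mapsto\Lambda_g$ be a morphism from an Abelian group onto $D$, and $g_i$ a preimage of $\Lambda_i$. Let $(j,\alpha)$ be non-resonant and put $\chi(g)=\lambda_g^\alpha/\lambda_{g,j}$. If a complex function $c$ on the group satisfies
\begin{equation}\label{eqcoc}
c(gg')=c(g')+\chi(g')c(g),
\end{equation}
then $c=(\chi-1)u$ for a constant $u$ with $|u|\leq C\,\omega(|\alpha|)\sum_i|c(g_i)|$.
\end{lem}

\begin{proof}
From $c(gg_i)=c(g_ig)$ we get $(\chi(g_i)-1)c(g)=(\chi(g)-1)c(g_i)$. Choose $i$ such that $|\chi(g_i)-1|\geq1/(C\omega(|\alpha|))$, and take $u=c(g_i)/(\chi(g_i)-1)$.
\end{proof}

\subsection{Linearisation of the holonomy}

The following is a form of Stolovitch's theorem \cite{Sto}, see also Raissy \cite{Rai}. We prove it by Brjuno's method of doubling the order \cite{Brj}; for a single germ, compare R\"ussmann \cite{Rus} and the one-variable account of Bernard \cite{Ber}.

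\begin{prop}\label{proplin}
Let $A$ be an Abelian group of germs of biholomorphisms of $(\C^{n-1},0)$ whose linear parts $\Lambda_h$ form the group $D$. Suppose that $D$ is non-resonant, or that $J_k(h)$ is diagonalisable for all $h\in A$ and all $k$. Then there is a holomorphic germ $\Phi$, tangent to the identity, such that $\Phi^{-1}\circ h\circ\Phi=\Lambda_h$ for all $h\in A$.
\end{prop}

\begin{proof}
For a vector $f$ of power series, put $\|f\|_r=\sum_{j,\alpha}|f_{j,\alpha}|r^{|\alpha|}$. This norm is submultiplicative on scalar series, so for $w(0)=0$ we have
\begin{equation}\label{eqcomp}
\|f\circ(\id+w)\|_r\leq\|f\|_{r+\|w\|_r}.
\end{equation}
Write $h=\Lambda_h\circ(\id+f_h)$, and choose $h_i\in A$ with linear part $\Lambda_i$. Consider the property
$$P(m,r):\qquad f_h=O(|z|^{m+1})\ \text{ for all }h\in A,\qquad \|f_{h_i}\|_r\leq r\ \text{ for }i=1,\dots,p.$$
It holds for $m=1$ and some small $r=r_0$. Assuming $P(m,r)$, we construct a conjugation after which $P(2m,r')$ holds, with $r'$ slightly smaller than $r$.

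\medskip\noindent\emph{The order doubles.}
Let $\equiv$ denote equality up to degree $2m$ included. We have
$$f_{h\circ h'}\equiv f_{h'}+\Lambda_{h'}^{-1}f_h\circ\Lambda_{h'},$$
so each coefficient $c(h)=(f_h)_{j,\alpha}$ with $m<|\alpha|\leq2m$ satisfies \eqref{eqcoc}. For the non-resonant pairs in this range, let $u_{j,\alpha}$ be given by Lemma \ref{lemcoc}. Let $u$ be the polynomial map with these coefficients and no others, and put $v_h=\Lambda_h^{-1}u\circ\Lambda_h$. The conjugate $(\id+u)^{-1}\circ h\circ(\id+u)=\Lambda_h\circ(\id+\tilde f_h)$ is determined by
\begin{equation}\label{eqnew}
\tilde f_h=u+f_h\circ(\id+u)-v_h\circ(\id+\tilde f_h).
\end{equation}
Thus $\tilde f_h\equiv u+f_h-v_h\equiv R_h$, where $R_h$ collects the resonant terms of $f_h$ of degree at most $2m$.

If $D$ is non-resonant, then $R_h=0$. Under the other hypothesis, $J_{2m}(\id+R_h)$ is unipotent and commutes with the diagonal matrix $J_{2m}(\Lambda_h)$, and their product is diagonalisable. Uniqueness of the Jordan decomposition again gives $R_h=0$. Hence $\tilde f_h=O(|z|^{2m+1})$, and $v_h-u$ is the truncation of $f_h$ at degree $2m$.

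\medskip\noindent\emph{The estimate.}
Let $h$ be one of the $h_i$. Lemma \ref{lemcoc} gives $\|u\|_r\leq pC\omega(2m)r$, and we have just seen that $\|v_h-u\|_r\leq r$. So $u,f_h,v_h$ have norm at most $Br$ at radius $r$, where $B=2pC\omega(2m)$. Put
$$\rho=(6mB)^{-1/m}r,\qquad \delta=\frac{\rho}{2m},\qquad r'=\rho-\delta .$$
The three series are $O(|z|^{m+1})$, so at radius $\rho$ their norms are at most $(\rho/r)^{m+1}Br=\delta/3$.

Since $v_h=O(|z|^2)$, the terms of degree at most $N+1$ on the right of \eqref{eqnew} involve only the truncation of $\tilde f_h$ at degree $N$. If this truncation has norm at most $\delta$ at radius $r'$, then \eqref{eqcomp} bounds the next truncation by $\delta/3+\delta/3+\delta/3$. By induction on $N$, we get $\|\tilde f_h\|_{r'}\leq\delta\leq r'$. This proves $P(2m,r')$.

\medskip\noindent\emph{Convergence.}
Apply this step with $m=2^\nu$, $\nu\geq0$, and call $u_\nu$ and $r_\nu$ the successive polynomials and radii. By \eqref{eqdio}, the numbers
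$$\ln\frac{r_\nu}{r_{\nu+1}}=2^{-\nu}\ln\big(12pC\,2^\nu\omega(2^{\nu+1})\big)-\ln(1-2^{-\nu-1})$$
have a finite sum, so $r_\nu$ decreases to some $r_\infty>0$. Let $\Phi_0=\id$ and $\Phi_{\nu+1}=\Phi_\nu\circ(\id+u_\nu)$. Each Taylor coefficient of $\Phi_\nu$ is eventually constant, and the formal limit $\Phi$ linearises $A$. By \eqref{eqcomp}, we have $\|\Phi_{\nu+1}\|_{r_{\nu+1}}\leq\|\Phi_\nu\|_{r_\nu}$. Hence $\|\Phi\|_{r_\infty}\leq\|\id\|_{r_0}$, and $\Phi$ converges.
\end{proof}

\subsection{The return time}

We now take $D=\Mon^0(NVE_1)$, and introduce the lattice
$$L=\{\alpha\in\mathbb{Z}^{n-1}:\ \lambda^\alpha=1\ \text{ for all }\Lambda\in D\}.$$

\begin{prop}\label{propnf}
Assume (ii) and the hypotheses of Theorem \ref{thm1} or of Theorem \ref{thm2}. There are flow box coordinates in which every $g\in G^0$ has the form
$$g(z,t)=\big(\Lambda_gz,\ t+\tau_g(z)\big),$$
where $\Lambda_g$ is diagonal and $\tau_g$ contains only monomials $z^\alpha$ with $\alpha\in L$.
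\end{prop}

\begin{proof}
By (ii) and Lemma \ref{lemgal}, any two elements of $G^0$ commute to every order. So $G^0$ and $H^0$ are Abelian. Under the hypotheses of Theorem \ref{thm2}, the same lemma puts $J_k(H^0)$ in a torus, so its elements are diagonalisable. In both cases Proposition \ref{proplin} applies to $H^0$. After a change of the coordinates $z$, we thus have $h_g=\Lambda_g$ diagonal in \eqref{eqg} for all $g\in G^0$.

Composition now gives $\tau_{gg'}=\tau_{g'}+\tau_g\circ\Lambda_{g'}$. So for $\alpha\in\mathbb{N}^{n-1}\setminus L$, the coefficient $\tau_{g,\alpha}$ of $z^\alpha$ satisfies \eqref{eqcoc} with $\chi(g)=\lambda_g^\alpha$. This is the character of the non-resonant pair $(1,\alpha+e_1)$, where $e_1=(1,0,\dots,0)$. Lemma \ref{lemcoc} yields
$$\tau_{g,\alpha}=(\lambda_g^\alpha-1)u_\alpha,\qquad |u_\alpha|\leq C\,\omega(|\alpha|+1)\sum_i|\tau_{g_i,\alpha}|.$$
The terms of \eqref{eqdio} are bounded and $\omega$ is non-decreasing, so $\omega$ grows at most exponentially. Hence $u(z)=\sum_{\alpha\notin L}u_\alpha z^\alpha$ converges near $0$. Replacing $t$ by $t-u(z)$ keeps $X=\partial_t$ and replaces $\tau_g$ by $\tau_g+u-u\circ\Lambda_g$, which has the required form.
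\end{proof}

\section{End of the proofs}\label{secend}

\subsection{Integrability}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Proposition \ref{propnec} gives (i)$\Rightarrow$(ii). Assume (ii), and take the coordinates of Proposition \ref{propnf}. The group $D$ is Zariski dense in $\Gal^0(NVE_1)$, so the latter is the diagonal group defined by the equations $\lambda^\alpha=1$, $\alpha\in L$. Its dimension is $l-1$, so $L$ has rank $n-l$.

Let $\alpha_1,\dots,\alpha_{n-l}$ be a basis of $L$, and $b_1,\dots,b_{l-1}$ a basis of the space of $b\in\C^{n-1}$ such that $b\cdot\alpha=0$ for all $\alpha\in L$. Put
$$F_j=z^{\alpha_j},\qquad Y_i=\sum_{m=1}^{n-1}b_{i,m}\,z_m\frac{\partial}{\partial z_m}\quad(i<l),\qquad Y_l=\frac{\partial}{\partial t}=X .$$
The $Y_i$ are independent and commute, and the $F_j$ are functionally independent. For $i<l$ we have $Y_iz^\alpha=(b_i\cdot\alpha)z^\alpha$, so all the $Y_i$ annihilate the $F_j$ and the $\tau_g$, $g\in G^0$. Consequently, the $F_j$ and the $Y_i$ are preserved by every map $(z,t)\mapsto(\Lambda_gz,t+\tau_g(z))$ of $G^0$. By Lemma \ref{lemext}, they extend to a finite covering of a neighbourhood of $\Gamma$. The relations and the independence persist there by the identity theorem.
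\end{proof}

\noindent\textbf{Example}\\
To see that (ii) is not automatic in Theorem \ref{thm2}, take
$$X=\frac{s-1}{s-1+q}\left(\frac{\partial}{\partial s}+\frac{\sqrt2\,q}{s}\frac{\partial}{\partial q}\right),\qquad \bar\Gamma=\{q=0\}.$$
The orbits satisfy the linear Fuchsian equation $dq/ds=\sqrt2\,q/s$. So $\Gal(NVE_k)\simeq\C^*$ for all $k$, and $\Mon^0(NVE_1)$, generated by $e^{2i\pi\sqrt2}$, is Diophantine. On the other hand, $VE_1$ reads
$$Z_1'=\frac{\sqrt2}{s}Z_1,\qquad Z_2'=-\frac{1}{s-1}Z_1 .$$
Its monodromy has eigenvalues $e^{2i\pi\sqrt2}$ and $1$ around $s=0$, and is a non-trivial unipotent matrix around $s=1$. No positive powers of these two matrices commute. Hence (ii) fails, and $X$ is not integrable by Proposition \ref{propnec}.

\subsection{Linearisability}

\begin{proof}[Proof of Theorem \ref{thm3}]
For a path $\gamma$ in $\Gamma$ starting at the base point, let $h_\gamma$ be the germ at $q=0$ obtained by following the solutions along $\gamma$, and $\Lambda_\gamma$ its linear part. The loops give the group $H$, and the part of Lemma \ref{lemgal} concerning $NVE_k$ holds with the same proof. If the system is linearisable, then so is $H$, and $\Gal(NVE_k)\simeq\Gal(NVE_1)$ by density. The identity component of this group is $(\C^*)^{l-1}$.

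Conversely, suppose that each $\Gal^0(NVE_k)$ is a torus. By Lemma \ref{lemgal}, the group $H^0$ is Abelian and has diagonalisable jets. Proposition \ref{proplin} gives $\psi=\Phi^{-1}$, tangent to the identity, with $\psi\circ h=\Lambda_h\psi$ for $h\in H^0$. We pass to $H$ by the averaging argument of Cartan and Bochner. For $h\in H$, the germ $\Lambda_h^{-1}\psi\circ h$ depends only on the coset $H^0h$. The mean $\Psi$ of these germs over the finitely many cosets is tangent to the identity, and satisfies $\Psi\circ h=\Lambda_h\Psi$ for all $h\in H$.

It follows that $w=\Lambda_\gamma\circ\Psi\circ h_\gamma^{-1}(q)$ depends only on $q$ and on the end point of $\gamma$. This defines a holomorphic change of coordinates $w=q+O(|q|^2)$ near $\Gamma\times\{0\}$. It sends the solution $h_\gamma(q_0)$ to the solution $\Lambda_\gamma\Psi(q_0)$ of the linear part.
\end{proof}

\section{Conclusion}

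For a Fuchsian $NVE_1$, both sides of Combot's criterion are properties of the group $G$ of germs at one point. Condition (ii) says that $G$ is virtually Abelian. Condition (i) says that a subgroup of finite index preserves a germ of integrable structure containing $\partial_t$. The hypotheses on $\Mon^0(NVE_1)$ serve only to obtain the normal form of Proposition \ref{propnf}.

We have not addressed the further questions of \cite[Section 5]{Com}, namely the removal of the finite covering and the extension to $\bar\Gamma\setminus\Gamma$. The first asks for an integrable structure preserved by all of $G$. The second requires a study of $X$ at its zeros and singularities, which our argument never visits.

\begin{thebibliography}{99}

\bibitem{AZ} M.~Ayoul and N.~T.~Zung, Galoisian obstructions to non-Hamiltonian integrability, \emph{C. R. Math. Acad. Sci. Paris} \textbf{348} (2010), 1323--1326.

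\bibitem{Ber} P.~Bernard, The Siegel--Bruno linearization theorem, \emph{Regul. Chaotic Dyn.} \textbf{28} (2023), 756--762.

\bibitem{Bog} O.~I.~Bogoyavlenskij, Extended integrability and bi-Hamiltonian systems, \emph{Comm. Math. Phys.} \textbf{196} (1998), 19--51.

\bibitem{Brj} A.~D.~Brjuno, Analytic form of differential equations, \emph{Trans. Moscow Math. Soc.} \textbf{25} (1971), 131--288.

\bibitem{Cas} G.~Casale, Morales-Ramis theorems via Malgrange pseudogroup, \emph{Ann. Inst. Fourier} \textbf{59} (2009), 2593--2610.

\bibitem{Com} T.~Combot, Necessary and sufficient conditions for meromorphic integrability near a curve, arXiv:1704.08279 (2017).

\bibitem{God} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, Paris, 1958.

\bibitem{MM} J.-F.~Mattei and R.~Moussu, Holonomie et int\'egrales premi\`eres, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{13} (1980), 469--523.

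\bibitem{MRS} J.~J.~Morales-Ruiz, J.-P.~Ramis and C.~Sim\'o, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{40} (2007), 845--884.

\bibitem{Mos} J.~Moser, On commuting circle mappings and simultaneous Diophantine approximations, \emph{Math. Z.} \textbf{205} (1990), 105--121.

\bibitem{PS} M.~van der Put and M.~F.~Singer, \emph{Galois theory of linear differential equations}, Springer, Berlin, 2003.

\bibitem{Rai} J.~Raissy, Holomorphic linearization of commuting germs of holomorphic maps, arXiv:1005.3434 (2010).

\bibitem{Rus} H.~R\"ussmann, Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition, \emph{Ergodic Theory Dynam. Systems} \textbf{22} (2002), 1551--1573.

\bibitem{Sto} L.~Stolovitch, Family of intersecting totally real manifolds of $(\C^n,0)$ and germs of holomorphic diffeomorphisms, \emph{Bull. Soc. Math. France} \textbf{143} (2015), 247--263; arXiv:1603.02646.

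\end{thebibliography}

\end{document}
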